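\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aff}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}

\begin{document}
\title{RATIONAL DISTANCE SETS, SIX-POINT CONFIGURATIONS, AND UNIFORMITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ascher, Braune and Turchet deduced from Lang's Conjecture a uniform bound for the size of a rational distance set in general position. We give a short proof that needs neither Hassett's uniformity theorem for surfaces nor any analysis of surface singularities. The main step is to show that a single variety, which records the distances among six points of the plane, is of general type. This comes down to the convergence of one elementary integral.
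\end{abstract}

\maketitle

\section{Introduction}

We call $S\subseteq\R^2$ a \emph{rational distance set} if $|P-Q|\in\Q$ for all $P,Q\in S$. The study of these sets goes back to the following question of Ulam and Erd\H{o}s.

\begin{question}
Can a rational distance set be dense in the plane?
\end{question}

According to Shaffaf \cite{shaffaf} and Tao \cite{tao}, Lang's Conjecture (Conjecture \ref{conj:lang}) forces every rational distance set onto an algebraic curve. Solymosi and de Zeeuw \cite{sz} had already shown that an infinite rational distance set on a curve lies on a line, up to four exceptions, or on a circle, up to three.

Accordingly, we say that $S$ is in \emph{general position} if every line misses at least five points of $S$ and every circle misses at least four. For a set of $n\ge4$ points this is the condition of \cite{abt}, that no $n-4$ of them are collinear and no $n-3$ are concyclic. We allow $S$ to be infinite. Our aim is a simpler proof of the following theorem of Ascher, Braune and Turchet.

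\begin{theorem}[{\cite[Theorem 1.1]{abt}}]\label{thm:main}
If Lang's Conjecture holds, then there is a constant $N$ such that every rational distance set in general position has at most $N$ points.
\end{theorem}

A proof of Lang's Conjecture was announced in December 2026; see Desai \cite{desai} for references and for the consequences for distance sets. We make no use of that work, and keep the conjecture as a hypothesis.

\subsection{Method of proof}
As in \cite{abt}, we first put $S$ on a curve of bounded degree, and then bound the number of points of $S$ on each component.

For the first step, the authors of \cite{abt} fix four points of $S$ and let a fifth one move. This gives a singular surface, which they prove to be of general type by computing discrepancies and multiplicities. (Desai \cite{desai} has since given a model with only ordinary double points; for the uniform bound he quotes \cite{abt}.) The surface depends on $S$, so they then need Hassett's uniformity theorem \cite{hassett}, which rests on the moduli theory of stable surfaces.

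We instead let \emph{all} the points move. The six-point subsets of all rational distance sets give rational points on one and the same eightfold $X$, which we show to be of general type (Proposition \ref{prop:gen-type}). Lang's Conjecture for $X$ then gives one polynomial relation that holds for every $S$, so the degree bound is uniform from the start. To prove that $X$ is of general type, we write down one canonical form, check that it is square integrable, and permute the six points.

For the second step we use the theorem of Caporaso, Harris and Mazur \cite{chm}, as do Makhul and Shaffaf \cite{ms} and the authors of \cite{abt}. Apart from Lang's Conjecture, this is our only input beyond textbook algebraic geometry. The idea of finding branch points on isotropic lines is due to Solymosi and de Zeeuw \cite{sz}, and covers of curves with one square root for each distance appear in the work of Greenfeld, Iliopoulou and Peluse \cite{gip}. We observe that branch points cannot cancel in such a cover, so any five will do. This removes the dual curves, the inversion and the normal form for coordinates used in \cite{abt}.

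The variety $X$ is a cover of a Cayley--Menger variety \cite{borcea}, and the cone over it is an unsquared measurement variety in the sense of \cite{ggtz}. Our integral is the two-dimensional Feynman integral of a wheel graph, and integrals of this kind are interpreted as volumes in \cite{dklnp}. We have not found Proposition \ref{prop:gen-type} in the literature, and we use no result of these three papers.

\section{Background}

\begin{definition}
An irreducible projective variety is \emph{of general type} if the canonical bundle of a desingularization is big.
\end{definition}

\begin{conjecture}[Lang's Conjecture]\label{conj:lang}
The $K$-rational points of a positive-dimensional projective variety of general type over a number field $K$ are not Zariski dense.
\end{conjecture}

\begin{theorem}[{\cite[Theorem 1.1]{chm}}]\label{thm:chm}
If Conjecture \ref{conj:lang} holds, then for each $g\ge2$ the number of rational points on a smooth projective geometrically irreducible curve of genus $g$ over $\Q$ is bounded in terms of $g$.
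\end{theorem}

It is convenient to restate this for embedded curves.

\begin{lemma}\label{lem:chm}
Assume Conjecture \ref{conj:lang}. For each $\delta$ there is an integer $B(\delta)\ge1$ such that an irreducible curve $D\subset\C^n$ of degree at most $\delta$ and geometric genus at least $2$ contains at most $B(\delta)$ points of $\Q^n$.
\end{lemma}

\begin{proof}
If $D$ is not defined over $\Q$, its rational points also lie on a conjugate curve $D'\neq D$, so there are at most $\delta^2$ of them by B\'ezout's theorem. Suppose that $D$ is defined over $\Q$. A general projection to the plane shows that its genus and its number of singular points are at most $\delta^2$. The smooth rational points lift to the smooth projective model, where Theorem \ref{thm:chm} applies.
\end{proof}

\section{Uniform bounds on curves and in the plane}

Here we prove Theorem \ref{thm:main}, postponing the proof that $X$ is of general type to Section \ref{sec:X}. On $\C^2$ we use the coordinates $z=x+iy$ and $w=x-iy$, each of which is injective on $\R^2$. The squared distance from $P$ to $A$ is the polynomial
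\[
q_A(P)=\bigl(z(P)-z(A)\bigr)\bigl(w(P)-w(A)\bigr).
\]
By a \emph{line} or a \emph{circle} in $\C^2$ we mean the complexification of a real one.

\begin{lemma}\label{lem:five}
Let $S\subseteq\R^2$ be in general position, with $\#S\ge d^2+5$. Let $C$ be an irreducible curve $G(z,w)=0$ of degree at most $d$, with smooth projective model $\widetilde C$. Suppose that $C$ is a line or a circle, or that $G$ has degree at least $2$ in one of the variables. Then there are distinct points $p_1,\dots,p_5\in\widetilde C$, and points $A_1,\dots,A_5\in S$ (not necessarily distinct), such that $q_{A_j}$ has odd order at $p_j$ for each $j$.
\end{lemma}

\begin{proof}
Suppose that $G$ has degree $m\ge2$ in $w$; the case of $z$ is symmetric. The equations $G=\partial G/\partial w=0$ have at most $d(d-1)$ solutions, and the coefficient of $w^m$ has at most $d$ roots. So $G(a,w)$ has $m$ simple roots for all but at most $d^2$ values of $a$. Choose five points $A\in S$ for which $z(A)$ is not an exceptional value, and for each of them choose a root $b\ne w(A)$ of $G(z(A),w)$. At $(z(A),b)$ the curve is smooth with local parameter $z-z(A)$, so $q_A$ has a simple zero there. These five zeros have distinct $z$-coordinates.

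If $C$ is a line, then $z$ is a coordinate on it. For $A\in S\setminus C$, the function $q_A$ has a simple zero at $z=z(A)$, and there are at least five such $A$.

If $C$ is a circle, translate it to $zw=\rho^2$, so that $z$ identifies $\widetilde C$ with $\PP^1$. At least three points $A\in S\setminus C$ differ from the center. For each of them, with $a=z(A)$, the function $q_A=(z-a)(\rho^2-\bar az)/z$ has a simple zero at $a$ and simple poles at $0$ and $\infty$. Take the three values of $a$ together with $0$ and $\infty$.
\end{proof}

\begin{proposition}\label{prop:curves}
Assume Lang's Conjecture. Let $S$ be a rational distance set in general position, and let $C\subset\C^2$ be an irreducible curve of degree at most $d$. Then $\#(S\cap C)$ is bounded in terms of $d$.
\end{proposition}

\begin{proof}
We may assume that $d\ge2$, $\#S\ge d^2+5$ and $\#(S\cap C)\ge2$. Let $G(z,w)=0$ be the equation of $C$. If $G$ has degree at most $1$ in each variable, it is a linear combination of $x^2+y^2$, $x$, $y$ and $1$. Its real or imaginary part then defines a line or circle containing $S\cap C$, and we replace $C$ by that curve. So Lemma \ref{lem:five} applies and gives points $A_1,\dots,A_5$. Choose three non-collinear points $A_6,A_7,A_8\in S$, and put
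\[
Z=\{(P,r_1,\dots,r_8)\in C\times\C^8 : r_j^2=q_{A_j}(P)\text{ for all }j\}.
\]
The components of $Z$ are curves mapping onto $C$, and their degrees add up to at most $\delta=2^8d$.

Let $D$ be the smooth projective model of a component, and let $n$ be the degree of $D\to\widetilde C$. Since $q_{A_j}$ is a square on $D$, every point above $p_j$ has even ramification index, so there are at most $n/2$ such points. By Riemann--Hurwitz,
\[
2g(D)-2\ \ge\ -2n+5\cdot\frac n2\ >\ 0.
\]

On $Z$, the differences $r_6^2-r_8^2$ and $r_7^2-r_8^2$ are affine functions of $P$ with independent linear parts. Hence the projection to $\C^8$ embeds $Z$, and it does not increase degrees. Each $P\in S\cap C$ gives a different point $(|P-A_1|,\dots,|P-A_8|)\in\Q^8$ of the image. Lemma \ref{lem:chm}, applied to each component, gives $\#(S\cap C)\le\delta B(\delta)$.
\end{proof}

We now define $X$. Put $P_0=(0,0)$ and $P_1=(1,0)$, and let $P_j=(x_j,y_j)$ for $2\le j\le5$ be variable points. Write $z_j=z(P_j)$ and $w_j=w(P_j)$. Set $r_{01}=1$, take a variable $r_{jk}=r_{kj}$ for each of the other fourteen pairs in $\{0,\dots,5\}$, and define $Y\subset\Aff^8\times\Aff^{14}$ over $\Q$ by
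\begin{equation}\label{eq:Y}
r_{jk}^2=(x_j-x_k)^2+(y_j-y_k)^2=(z_j-z_k)(w_j-w_k).
\end{equation}
The $28$ linear factors on the right are nonconstant and pairwise non-proportional, so no nonempty product of the fourteen right-hand sides is a square. The coordinate ring $\C[Y]$ is free over $\C[x_2,\dots,y_5]$, so by Kummer theory it is a domain. Thus $Y$ is geometrically irreducible of dimension $8$.

\begin{definition}\label{def:X}
Let $X\subset\PP^{14}_\Q$ be the closure of the image of the morphism $(r_{jk})_{j<k}\colon Y\to\PP^{14}$.
\end{definition}

\begin{proposition}\label{prop:degree}
Assume Lang's Conjecture. There is an integer $d$ such that every rational distance set lies on a curve of degree at most $d$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:gen-type} below, $X$ is of general type. So some homogeneous polynomial $H(r_{jk})$ vanishes on $X(\Q)$ but not on $X$. View $H$ as a nonzero element of the domain $\C[Y]$, and multiply together its images under the $2^{14}$ sign changes of the variables $r_{jk}$. The result is a nonzero polynomial $F(P_2,\dots,P_5)$ in the coordinates $x_j,y_j$ alone. Let $d$ be its degree.

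Let $S$ be a rational distance set, which we may assume has at least two points. After a similarity with rational ratio, $S$ contains $P_0$ and $P_1$. For any $P_2,\dots,P_5\in S$, distinct or not, the distances $|P_j-P_k|$ are the coordinates of a point of $X(\Q)$. Hence $F$ vanishes on $S^4$.

Suppose that no nonzero polynomial of degree at most $d$ vanishes on $S$. Fixing $P_3,P_4,P_5\in S$ and varying $P_2$, we see that $F$ vanishes on $\C^2\times S^3$. Repeating this with $P_3$, $P_4$ and $P_5$ in turn gives $F=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With $d$ as in Proposition \ref{prop:degree}, a rational distance set is covered by at most $d$ irreducible curves of degree at most $d$. If the set is in general position, Proposition \ref{prop:curves} bounds the number of its points on each of them in terms of $d$.
\end{proof}

\section{A criterion for regularity}

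Let $V$ be an irreducible complex projective variety of dimension $n$. We call a rational $n$-form on $V$ \emph{regular} if it has no poles on a desingularization $\widetilde V$. This does not depend on $\widetilde V$, so automorphisms of $V$ preserve regular forms. The following classical test lets us avoid constructing $\widetilde V$. We write $|\theta|^2$ for the measure $i^{n^2}\theta\wedge\bar\theta$, and we ignore proper closed subvarieties when integrating.

\begin{lemma}\label{lem:L2}
Let $f\colon W\to V$ be a dominant morphism from an irreducible variety of dimension $n$, and let $\theta$ be a rational $n$-form on $V$. If $\int_W|f^*\theta|^2<\infty$, then $\theta$ is regular.
\end{lemma}

\begin{proof}
Over a dense Zariski-open set $f$ is a finite covering, so $\int_{\widetilde V}|\theta|^2<\infty$. Suppose that $\theta$ has a pole of order $k\ge1$ along a divisor of $\widetilde V$. Near a general point of that divisor, $\theta=u\,t_1^{-k}\,dt_1\wedge\dots\wedge dt_n$ in local coordinates, with $u$ a unit. But $|t_1|^{-2k}$ is not locally integrable.
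\end{proof}

\section{An eightfold of general type}\label{sec:X}

It remains to prove the following statement, which is unconditional.

\begin{proposition}\label{prop:gen-type}
The variety $X$ of Definition \ref{def:X} has dimension $8$ and is of general type.
\end{proposition}

We work over $\C$ and regard $\C(X)$ as the subfield of $\C(Y)$ generated by the $r_{jk}$. The law of cosines,
\[
2(x_jx_k+y_jy_k)=r_{0j}^2+r_{0k}^2-r_{jk}^2\qquad(\text{with }r_{jj}=0),
\]
shows that $\C(X)$ contains every $x_j$ (take $k=1$), and hence every product $y_jy_k$. It follows that $\dim X=8$, and that
\[
\nu=\bigwedge_{j=2}^5dx_j\wedge dy_j=\frac1{16\,(y_2y_3)(y_4y_5)}\bigwedge_{j=2}^5dx_j\wedge d(y_j^2)
\]
is a nonzero rational form on $X$. We divide it by the ten edge lengths of the wheel with hub $P_0$ and rim $P_1,\dots,P_5$:
\[
\theta=\frac{\nu}{r_{01}r_{02}r_{03}r_{04}r_{05}\cdot r_{12}r_{23}r_{34}r_{45}r_{51}}.
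\]

\begin{lemma}\label{lem:wheel}
The form $\theta$ is regular on $X$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:L2} to $Y\to X$. The variety $Y$ is a finite cover of the space $\C^8$ with coordinates $z_2,\dots,z_5,w_2,\dots,w_5$. We have $dz_j\wedge dw_j=-2i\,dx_j\wedge dy_j$ and $|r_{jk}|^2=|z_j-z_k|\,|w_j-w_k|$. So the variables separate, and $\int_Y|\theta|^2$ is a constant multiple of $I^2$, where
\[
I=\int_{\C^4}\frac{d\lambda(z_2)\cdots d\lambda(z_5)}{\prod_{j=1}^5|z_j|\,|z_j-z_{j+1}|}.
\]
Here $z_1=z_6=1$, and $\lambda$ is Lebesgue measure on $\C$.

Let $d\mu(t)=|t|^{-2}d\lambda(t)$ be the Haar measure on $\C^*$. Put $t_j=z_{j+1}/z_j$ and $\varphi(t)=|t|^{1/2}/|1-t|$. Since $|z_j|\,|z_j-z_{j+1}|=|z_j|^2|1-t_j|$ and $t_1\cdots t_5=1$, we have
\[
I=\int_{(\C^*)^4}\prod_{j=1}^5\varphi(t_j)\;d\mu(z_2)\cdots d\mu(z_5).
\]
By the inequality of arithmetic and geometric means,
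\[
\prod_{j=1}^5\varphi(t_j)\le\frac15\sum_{k=1}^5\ \prod_{j\ne k}\varphi(t_j)^{5/4}.
\]
Any four of the $t_j$ are obtained from $z_2,\dots,z_5$ by an invertible monomial substitution, and such a substitution preserves $\mu^{\otimes4}$. Therefore
\[
I\le\left(\int_{\C^*}\varphi^{5/4}\,d\mu\right)^4=\left(\int_\C\frac{d\lambda(t)}{|t|^{11/8}\,|1-t|^{5/4}}\right)^4.
\]
The last integral converges at $0$, $1$ and $\infty$, because $\frac{11}8<2$, $\frac54<2$ and $\frac{11}8+\frac54>2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gen-type}]
First we check that relabeling the six points preserves $X$. Consider the points $(r_{jk})\in\PP^{14}$ with no zero coordinate such that $r_{jk}^2=(z_j-z_k)(w_j-w_k)$ for some $z,w\in\C^6$. Replacing $z_j$, $w_j$ and $r_{jk}$ by
\[
\frac{z_j-z_0}{z_1-z_0},\qquad\frac{w_j-w_0}{w_1-w_0},\qquad\frac{r_{jk}}{r_{01}}
\]
shows that these points form the image of the open subset of $Y$ where no $r_{jk}$ vanishes. So their closure is $X$, and the symmetric group $\mathfrak S_6$ acts on $X$ by permuting indices.

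Let $E\subseteq\C(X)$ be the field generated over $\C$ by the ratios of nonzero regular $8$-forms. It is the function field of the image of the canonical map of a desingularization, and it is stable under $\mathfrak S_6$.

The transposition $\sigma=(0\,1)$ is induced by the automorphism of $Y$ that sends $(x_j,y_j)$ to $(1-x_j,-y_j)$ and exchanges $r_{0j}$ with $r_{1j}$, for $2\le j\le5$. This automorphism fixes $\nu$. By Lemma \ref{lem:wheel}, the field $E$ therefore contains
\[
\frac{\sigma^*\theta}{\theta}=\frac{r_{02}r_{03}r_{04}r_{05}\cdot r_{12}r_{15}}{r_{12}r_{13}r_{14}r_{15}\cdot r_{02}r_{05}}=s_3s_4,\qquad\text{where }s_j=\frac{r_{0j}}{r_{1j}}.
\]
By symmetry it also contains $s_3s_5$ and $s_4s_5$, and hence $s_3^2$. By symmetry again, $(r_{ab}/r_{ac})^2\in E$ for all distinct $a,b,c$. As $r_{01}=1$, this gives $r_{0j}^2\in E$ for all $j$, and then $r_{jk}^2\in E$ for all $j,k$. Thus $\C(X)$ is algebraic over $E$. The canonical map is therefore generically finite, and $X$ is of general type.
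\end{proof}

\end{document}
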